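# DEHN SURGERY BELOW LENGTH SIX

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Thurston's hyperbolic Dehn surgery theorem [13] says that most Dehn fillings of a cusped hyperbolic 3-manifold are hyperbolic. The usual way to make this quantitative is to measure the filling slopes. Let $M$ be a compact connected orientable 3-manifold whose interior has a complete hyperbolic metric of finite volume, and let $N$ be a horoball neighbourhood of its cusps, with embedded interior. The *length* of a slope is that of a Euclidean geodesic representing it on $\partial N$. The 6-theorem of Agol [3] and Lackenby [8], combined with geometrisation [11, 14], states that filling along slopes longer than 6 gives a hyperbolic manifold.

The number 6 cannot be lowered in this statement, because there are toroidal fillings along slopes of length exactly 6 [1, 3]. However, the 6-theorem also excludes reducible fillings, Seifert fibred fillings and fillings with finite fundamental group. We will show that, for all of these, the critical length is uniformly smaller than 6.

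**Theorem 4.1.** *Let $M$ and $N$ be as above. Let $s_1,\dots,s_n$ be slopes on distinct components of $\partial M$, each of length more than $5.96$. Then the filled manifold $M(s_1,\dots,s_n)$ is irreducible and not Seifert fibred, and the core of each filling solid torus generates an infinite malnormal subgroup of its fundamental group. Hence either $M(s_1,\dots,s_n)$ contains an embedded essential torus, or its interior is hyperbolic.*

**Corollary 4.5.** *The meridian of a hyperbolic knot in $S^3$ has length at most $5.96$ on the maximal cusp.*

There are several earlier refinements of the 6-theorem, but they do not give a uniform constant below 6. Lackenby and Meyerhoff [9] found a critical length for one-cusped manifolds which depends on the second shortest orthodistance, and which equals 6 when that distance is zero. Adams, Colestock, Fowler, Gillam and Katerman [2] bounded the meridian length of a knot with $c$ crossings by $6-7/c$. The closest work to ours is that of Hoffman and Purcell [7], who asked for the optimal bound for each type of exceptional filling. They proved that a slope on a one-cusped manifold has length strictly less than 6 if it yields a small Seifert fibred space with infinite fundamental group. They also showed that the reducible case is equivalent to a packing problem for punctured spheres. Theorem 4.1 rests on the following bound for that problem.

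**Corollary 3.5.** *Suppose that the cusps of a finite area hyperbolic punctured sphere have horoball neighbourhoods with disjoint embedded interiors. Then at least three of these neighbourhoods have area at most $5.96$.*

Hoffman and Purcell constructed punctured spheres whose smallest cusp area approaches $10/\sqrt3=5.7735\ldots$. They conjectured that some cusp always has area less than $10/\sqrt3$, which would make this the optimal constant for irreducibility. We disprove their conjecture.

**Theorem 5.1.** *There is a finite area hyperbolic punctured sphere whose cusps have horoball neighbourhoods with disjoint embedded interiors, all of area at least $5.8$. Consequently, the irreducibility in Theorem 4.1 fails if $5.96$ is replaced by any number less than $5.8$.*

The optimal constant in Theorem 4.1 therefore lies between $5.8$ and $5.96$. We have not determined it.

A density estimate alone cannot prove Corollary 3.5. Böröczky's theorem [4], which underlies Agol's proof of the 6-theorem, bounds the average cusp area of an $n$-punctured sphere by $6-12/n$, and this bound is attained. Our argument examines how area can be moved between cusps. A triangulated sphere has vertices of degree less than six. Such a vertex can have area close to 6 only if some nearby horoballs fail to touch, and then area is lost. We show that the rest of the surface cannot make up for this loss.

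In Section 2, we estimate the area lost at each edge of a Delaunay triangulation. In Section 3, we use this to prove a rigidity theorem for punctured tori, from which Corollary 3.5 follows. In Section 4, we apply it to pleated surfaces and prove Theorem 4.1. In Section 5, we give the counterexample.

## 2. Delaunay triangulations and lost area

A *packed surface* is a connected orientable complete hyperbolic surface of finite area, with at least one cusp, together with horoball neighbourhoods of all its cusps whose lifts to $\mathbb H^2$ have disjoint interiors. We regard an ideal triangulation as a triangulation of a closed surface, with the cusps as vertices. Loops and multiple edges are allowed, and the *degree* $\deg(v)$ is the number of edge ends at $v$.

We use Penner's coordinates [10]. For an edge $e$, let $\lambda(e)=\exp(d/2)\ge 1$, where $d$ is the distance between the horoballs at the ends of a lift of $e$. If a triangle has sides with $\lambda$-lengths $\lambda_1,\lambda_2,\lambda_3$, the horocyclic arc at the corner opposite the $i$th side has length
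$$h_i=\frac{\lambda_i}{\lambda_j\lambda_k},\qquad \{i,j,k\}=\{1,2,3\}.$$
We call this the *size* of the corner. Thus $h_i\le\lambda_i$ and $h_jh_k=\lambda_i^{-2}\le1$. The area $A(v)$ of the cusp neighbourhood at $v$ is the sum of the sizes of the corners at $v$.

By [5] and [10] (see also [12]), each packed surface has a *Delaunay triangulation*, obtained by subdividing its Epstein–Penner decomposition. It has the following two properties.

**(D1)** The $\lambda$-lengths of each triangle satisfy the strict triangle inequalities.

**(D2)** If an edge has $\lambda$-length $\lambda$, and the other sides of the two adjacent triangles have $\lambda$-lengths $\lambda_1,\lambda_2$ and $\lambda_1',\lambda_2'$, then
$$\frac{\lambda_1^2+\lambda_2^2-\lambda^2}{\lambda_1\lambda_2}+\frac{\lambda_1'^2+\lambda_2'^2-\lambda^2}{\lambda_1'\lambda_2'}\ge0 .$$

Fix such a triangulation.

**Lemma 2.1.** *In the notation of (D2), let $h=\lambda/(\lambda_1\lambda_2)$ and $h'=\lambda/(\lambda_1'\lambda_2')$ be the sizes of the two corners opposite the edge. Then*

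*(i) $h<2$;*

*(ii) $hh'\le2$;*

*(iii) if $h\ge1$, then $\lambda_1'\lambda_2'\ge h^2-1$.*

*Proof.* By (D1), $h<1/\lambda_1+1/\lambda_2\le2$. Dividing (D2) by $\lambda$ shows that $h+h'$ is at most the total size of the other four corners. So $h+h'\le2/h+2/h'$, which is (ii).

For (iii), put $u=\lambda_1\lambda_2\ge 1$ and $u'=\lambda_1'\lambda_2'\ge 1$. Since $\lambda_1/\lambda_2+\lambda_2/\lambda_1\le u+1/u$, the first term of (D2) is at most $u+1/u-h^2u\le2-h^2$. Similarly, since $\lambda\ge h$, the second is at most $u'-(h^2-1)/u'$. Hence $(u'+1)(u'-h^2+1)\ge0$. $\square$

A triangle with $\lambda$-lengths $1,1,t$ has corners of total size $3-f(t)$, where
$$f(t)=3-t-\frac2t=\frac{(t-1)(2-t)}{t}.$$
For $\lambda\ge1$, define
$$g(\lambda)=2f(\min\{\lambda,\sqrt2\}),$$
and write $g(e)$ for $g(\lambda(e))$. The function $g$ vanishes at 1, is non-decreasing, and is concave both in $\lambda$ and in $\log\lambda$. In particular, $g(\lambda\lambda')\le g(\lambda)+g(\lambda')$. Its maximum is
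$$G=6-4\sqrt2,\qquad 0.3431<G<0.3432 .$$

We will show that each edge $e$ causes a loss of area of at least $g(e)$. To share this loss between the adjacent triangles, define
$$\sigma(x,a)=f(a)+\Big(\frac1a-\frac12\Big)(1-a^2x)\qquad(1\le a\le2,\ \ 0<x\le a^{-2}).$$
Then $\sigma(x,1)=(1-x)/2$ and $\sigma(a^{-2},a)=f(a)$. Also, $\sigma$ is non-increasing in each variable, because
$$\frac{\partial\sigma}{\partial x}=-\frac{a(2-a)}2,\qquad \frac{\partial\sigma}{\partial a}=-(a-1)\Big(\frac{a+1}{a^2}-x\Big).$$
If $e$ is a side of a triangle $T$, and the opposite corner has size $h$, put
$$\sigma(T,e)=\sigma\big(\lambda(e)^{-2},\max\{1,h\}\big).$$

**Lemma 2.2.** *Let $T$ have sides $e_i$, with $\lambda$-lengths $\lambda_i$ and opposite corners of size $h_i$. Then*

*(i) $\sum_{i=1}^3(h_i-1)\le-\sum_{i=1}^3\sigma(T,e_i)$;*

*(ii) $(h_1-1)+(h_2-1)\le-\sigma(T,e_3)+(\max\{\lambda_1,\lambda_2\}-1)^2$.*

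*Furthermore, if $T$ and $T'$ lie on the two sides of an edge $e$, then*

*(iii) $\sigma(T,e)+\sigma(T',e)\ge g(e)$.*

*Proof.* Write $x_i=\lambda_i^{-2}=h_jh_k$. We have the identity
$$h_j+h_k-2=-(1-x_i)-(1-h_j)(1-h_k).\tag{1}$$

(i) If every $h_i$ is at most 1, then (1) gives $\sigma(T,e_i)=(1-x_i)/2\le(2-h_j-h_k)/2$, and we sum over $i$. Otherwise, say $h_1=a>1$. Then $h_2=x_3/a$ and $h_3=x_2/a$ are less than 1, and $a^2x_1=x_2x_3$. Therefore
$$3-\sum_i h_i-\sum_i\sigma(T,e_i)=\Big(\frac1a-\frac12\Big)(1-x_2)(1-x_3)\ge0 .$$

(ii) By monotonicity, $\sigma(T,e_3)\le(1-x_3)/2$. So the claim follows from (1) when $h_1,h_2\le1$. If $h_1=a>1$, then
$$-(1-h_1)(1-h_2)=\frac{(a-1)^2}{a}+\frac{a-1}{a}(1-x_3)\le(\lambda_1-1)^2+\frac{1-x_3}2,$$
and we again apply (1). The case $h_2>1$ is symmetric.

(iii) Write the two terms as $\sigma(x,a)$ and $\sigma(x,a')$, with $a'\le a\le\lambda(e)$. By Lemma 2.1, $aa'\le2$. If $a\le\sqrt2$, put $t=\min\{\lambda(e),\sqrt2\}$. Then both terms are at least $\sigma(t^{-2},t)=g(e)/2$.

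If $a>\sqrt2$, then, since $f(2/a)=f(a)$, the sum is at least
$$\sigma(a^{-2},a)+\sigma(a^{-2},2/a)=2f(a)+\frac{(a-1)(a^4-4)}{2a^4}.$$
Now $G-2f(a)=2(a-\sqrt2)^2/a$. So the sum is at least $G$ provided that
$$(a-1)\Big(1+\frac{\sqrt2}a\Big)\Big(1+\frac2{a^2}\Big)\ge4(a-\sqrt2).$$
For $a\le2$, the left side is at least $\frac52(a-1)$, which exceeds the right side. $\square$

## 3. Horoball packings of punctured tori and spheres

This section is devoted to the following theorem.

**Theorem 3.1.** *Let $F$ be a packed surface of genus one in which every cusp has area more than $5.96$. Then, in any Delaunay triangulation of $F$, every vertex has degree six and every edge has $\lambda$-length less than $3$.*

Fix such a surface and triangulation. Let $V$ be the set of vertices, and let $P$ be the set of vertices of degree at most five. Since the surface is a torus,
$$\sum_{v\in V}(6-\deg(v))=0.\tag{2}$$

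**Lemma 3.2.** *Every vertex has degree at least three. The sides of each triangle are three distinct edges. There is no loop at any vertex of $P$.*

*Proof.* The first statement follows from Lemma 2.1(i). The second follows from the first, because identifying two sides of a triangle in an orientable surface creates a vertex of degree one.

A loop at $v$ divides the other edge ends at $v$ into those on its left and those on its right. The triangle on its left has distinct corners at the two ends of the loop, and its other two sides are distinct edges. So there are at least two edge ends on the left. The same holds on the right, and hence $\deg(v)\ge6$. $\square$

We use the constants
$$\epsilon=0.04,\quad \beta=0.61,\quad \mu=\beta\epsilon=0.0244,\quad \nu=\epsilon+3\mu=0.1132,\quad \kappa=0.163 .$$
Note that $\kappa>3\beta(\nu-\mu)$ and $5\mu>\nu$. For $B\subset V$, let $E(B)$ be the set of edges with both ends in $B$, and let $b(B)$ be the number of components of the graph $(B,E(B))$. Define
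$$\Phi(B)=\sum_{e\in E(B)}\big(g(e)+\mu\big)-\nu|B|-\kappa\, b(B).$$
One should think of $\Phi(B)$ as the area lost within $B$, minus the most that $B$ and its surroundings can spare.

We will often enlarge a set one vertex at a time. If a new vertex is joined by $k$ edges to those already present, define its *cost* to be $\nu-k\mu$ when $k\ge1$, and $\nu+\kappa$ when $k=0$. The cost decreases with $k$, and its values for $k=0,1,2$ are
$$0.2762,\qquad 0.0888,\qquad 0.0644.\tag{3}$$
Under any enlargement, $\Phi$ increases by at least the sum of $g$ over the new edges of $E(B)$, minus the total cost.

**Proposition 3.3.** *If $B$ is non-empty and contains $P$, then $\Phi(B)<0$.*

*Proof.* We may assume that $B$ maximises $\Phi$ among such sets. A triangle has *type $i$* if exactly $i$ of its corners lie at vertices of $B$. Let $t_i$ be the number of triangles of type $i$. An edge is *radial* if it has exactly one end in $B$. A *rim edge* is the side of a type 1 triangle opposite its corner in $B$. It is a *double rim edge* if both adjacent triangles have type 1.

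Let $S$ be the set of vertices outside $B$ that meet a radial edge. For $v\in S$, let $k(v)$ be the number of radial edges at $v$, and let $c(v)=\nu-k(v)\mu$. Put
$$Z=\sum_{e\text{ radial}}g(e)+\sum_{e\text{ rim}}g(e)+\sum_{e\text{ double rim}}g(e),$$
so that double rim edges are counted twice.

*Step 1. Radial edges and rim edges are short.*

Adding $v\in S$ to $B$ does not increase $\Phi$. Hence $c(v)\ge0$, so that $k(v)\le4$, and each radial edge $e$ at $v$ has $g(e)\le c(v)$. Adding the endpoints $u$ and $v$ of a rim edge $e$ shows that
$$g(e)+\mu\le c(u)+c(v).\tag{4}$$
This also holds when $u=v$, since $c(v)\ge0$. Thus each radial edge and each rim edge has $g(e)\le2\nu-3\mu=0.1532$. As $g(1.095)>0.157$, its $\lambda$-length is less than $1.095$, and so
$$\lambda(e)-1=\frac{\lambda(e)}{2(2-\lambda(e))}\,g(e)\le\beta g(e).\tag{5}$$

*Step 2. The area lost in $B$ is less than $\epsilon|B|+\beta Z$.*

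We sum $h-1$ over the corners at vertices of $B$, one triangle at a time. For a triangle of type 3, use Lemma 2.2(i). For a triangle of type 2, use Lemma 2.2(ii). The error term there is $(\lambda(e)-1)^2$ for a radial side $e$, and this is at most $\beta g(e)/2$ by Step 1. Each radial edge is used in this way at most twice. A triangle of type 1 with rim edge $e$ contributes at most $\lambda(e)-1\le\beta g(e)$.

Both triangles adjacent to an edge of $E(B)$ have type 2 or 3. So Lemma 2.2(iii) gives
$$\sum_{v\in B}\big(A(v)-\deg(v)\big)\le-\sum_{e\in E(B)}g(e)+\beta Z .$$
The vertices outside $B$ have degree at least six, so (2) gives
$$\sum_{v\in B}\deg(v)\le6|B|.\tag{6}$$
Since $A(v)>6-\epsilon$ and $B$ is non-empty, we deduce that
$$\sum_{e\in E(B)}g(e)<\epsilon|B|+\beta Z.\tag{7}$$

*Step 3. An upper bound for $Z$.*

Let $d$ be the number of double rim edges, so that there are $t_1-d$ rim edges in all. Adding the whole of $S$ to $B$ does not increase $\Phi$. Therefore
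$$\sum_{e\text{ radial}}g(e)+\sum_{e\text{ rim}}g(e)\le\sum_{v\in S}c(v)-\mu(t_1-d).$$
Let $r(v)$ be the number of ends of double rim edges at $v$. Adding (4) for each double rim edge gives
$$Z\le\sum_{v\in S}(1+r(v))\,c(v)-\mu t_1.\tag{8}$$

Consider the cyclically ordered edge ends at $v\in S$. They are not all radial, since $k(v)\le4$ and $\deg(v)\ge6$. Let $m(v)\ge1$ be the number of maximal runs of consecutive radial ends. An end of a double rim edge forms an entire gap between runs, so $r(v)\le m(v)$. Omitting $v$ from the notation, we claim that
$$(1+r)(\nu-k\mu)\le m\nu-k\mu.\tag{9}$$
If $r<m$, the left side is at most $m(\nu-k\mu)$, and (9) follows. If $r=m$, then $k+m=\deg(v)\ge6$, so $km\ge5$. The left side minus the right side is then $\nu-km\mu<0$. This proves (9).

There are $2m(v)$ corners at $v$ between a radial and a non-radial end. As $v$ ranges over $S$, these are exactly the corners of type 1 triangles that lie outside $B$. So $\sum m(v)=t_1$. Each triangle of type 1 or 2 has two radial sides, so $\sum k(v)=t_1+t_2$. Now (8) and (9) give
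$$Z\le(\nu-2\mu)(t_1+t_2)-(\nu-\mu)t_2.\tag{10}$$

*Step 4. Euler characteristic.*

Let $W=3|B|-|E(B)|$. We have $2|E(B)|=t_2+3t_3$ and $\sum_{v\in B}\deg(v)=t_1+2t_2+3t_3$. So (6) says that $t_1+t_2\le2W$. The subcomplex of the torus spanned by $B$ has Euler characteristic
$$|B|-|E(B)|+t_3=(W-t_2)/3,$$
and this is at most its number of components. So $t_2\ge W-3b(B)$. Substituting into (10),
$$Z\le\epsilon W+3(\nu-\mu)\,b(B).$$
Hence, by (7),
$$\sum_{e\in E(B)}g(e)<\epsilon|B|+\mu W+\kappa\,b(B)=\nu|B|-\mu|E(B)|+\kappa\,b(B).$$
That is, $\Phi(B)<0$. $\square$

**Proposition 3.4.** *There is a set $B$ containing $P$ with $\Phi(B)\ge0$.*

*Proof.* For $B\subset V$ and $p\in P-B$, consider the corners at $p$ whose opposite side lies in $E(B)$. Let $Y(p,B)$ be the sum, over these corners, of $g$ of the opposite side. Define
$$\Psi(B)=\Phi(B)-\frac15\sum_{p\in P-B}Y(p,B).$$
Choose $B$ to maximise $\Psi$ among all subsets of $V$. Then $\Psi(B)\ge\Psi(\emptyset)=0$, so it suffices to prove that $P\subset B$. Suppose that $p\in P-B$, and write $Y=Y(p,B)$. We will find a set $B'\supset B\cup\{p\}$ with $\Psi(B')>\Psi(B)$.

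An edge $e$ of $E(B')-E(B)$ is called *new*. Its *value* is $(1-j/5)g(e)$, where $j\in\{0,1,2\}$ is the number of corners opposite $e$ that lie at vertices of $P-B'$. The *gain* is $Y/5$ plus the sum of the values of the new edges. Then $\Psi(B')-\Psi(B)$ is at least the gain minus the total cost.

If $Y\ge G$, then $p$ is joined to $B$ by at least two edges. Adding $p$ alone has gain at least $G/5>0.068$ and cost at most $0.0644$. So we may assume that
$$Y<G.\tag{11}$$

*Case 1. Some corner at $p$ has size at least $1.46$.*

Its opposite side $e$ has $\lambda(e)\ge1.46$, so $g(e)=G$. By (11), $e\notin E(B)$. Let $e_1$ and $e_2$ be the remaining sides of the triangle beyond $e$, and let $q$ be the vertex at the corner between them. Form $B'$ by adding the endpoints of $e$, then $p$, then $q$, skipping any that are already present. The edge $e$ is new and has value $G$.

Suppose that $e_1$ or $e_2$ lies in $E(B)$. Then only $p$ and one endpoint of $e$ are added, and each has at least two edges to earlier vertices. The cost is at most $0.1288<G$.

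Otherwise, $e_1$ and $e_2$ are both new, and each has an opposite corner in $B'$. By Lemma 2.1(iii), $\lambda(e_1)\lambda(e_2)>1.13$. So $g(e_1)+g(e_2)\ge g(1.13)>0.2$, and the gain is more than $G+0.16>0.503$. By (3), the cost is at most
$$0.2762+0.0888+2(0.0644)=0.4938 .$$

*Case 2. Every corner at $p$ has size less than $1.46$.*

Since $4(1.46)<5.96$, the degree of $p$ is five. By Lemma 3.2, its corners lie in five distinct triangles. These form a pentagon centred at $p$, possibly with identifications on its boundary. Let $e_1,\dots,e_5$ be the sides of the pentagon, and let $h_1,\dots,h_5$ be the sizes of the corners at $p$ opposite them.

The numbers $y_i=\max\{0,h_i-1\}$ lie in $[0,0.46]$ and have sum more than $0.96$, and $\lambda(e_i)\ge1+y_i$. The function $\sum g(1+y_i)$ is concave and is non-decreasing in each variable. The vertices of the polytope $\{y\in[0,0.46]^5:\sum y_i=0.96\}$ are the permutations of $(0.46,0.46,0.04,0,0)$. Therefore
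$$\sum_{i=1}^5g(e_i)\ge2G+g(1.04)>0.76.\tag{12}$$

Form $B'$ by adding $p$ and all its neighbours. A new edge $e$ that occurs once among the $e_i$ has value at least $\frac45g(e)$. One that occurs twice has value $g(e)$, since both its opposite corners are at $p$.

Suppose first that some $e_i$ lies in $E(B)$. Add $p$, and then add the at most three missing neighbours in cyclic order, starting next to $e_i$. Each has at least two edges to earlier vertices, so the cost is at most $4(0.0644)=0.2576$. By (11) and (12), the gain is at least
$$\frac Y5+\frac{0.76-Y}{2}>0.38-0.3\,G>0.277 .$$

Suppose finally that no $e_i$ lies in $E(B)$. Let $\delta\in\{0,1,2\}$ be the number of edges that occur twice among the $e_i$. Counting the five edges at $p$, there are at least $10-\delta$ new edges. Adjacent sides of the pentagon are not identified, as this would create a vertex of degree two. Identifying one pair of non-adjacent sides leaves at most three distinct neighbours of $p$. Two such pairs must interleave, and then, by orientability, all five vertices of the pentagon are identified. So at most $6-2\delta$ vertices are added.

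By (12), the gain is at least $\frac45(0.76)-\frac35G\delta\ge0.608-0.206\,\delta$. The number of components rises by at most one. Hence
$$\begin{aligned}\Psi(B')-\Psi(B)&\ge0.608-0.206\,\delta+(10-\delta)\mu-(6-2\delta)\nu-\kappa\\&=0.0098-0.004\,\delta>0 .\end{aligned}$$

In every case, we have contradicted the choice of $B$. $\square$

*Proof of Theorem 3.1.* Propositions 3.3 and 3.4 together force $P$ to be empty. By (2), every vertex has degree six. Proposition 3.3 now applies to the vertex set of any triangle. By (3), the sum of $g$ over the three sides of the triangle is less than
$$0.2762+0.0888+0.0644=0.4294<2G.$$
So at least two sides have $\lambda$-length less than $\sqrt2$. By (D1), the third has $\lambda$-length less than $2\sqrt2<3$. $\square$

**Corollary 3.5.** *A packed surface of genus zero has at least three cusps of area at most $5.96$.*

*Proof.* Suppose not, and call the surface $F$. It has at least three cusps. Choose two of them so that all the others have area more than $5.96$. Shrink the neighbourhoods of these other cusps slightly, so that their closures are embedded and disjoint and their areas still exceed $5.96$.

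Fix a pants decomposition of $F$. Keeping the Fenchel–Nielsen coordinates unchanged, replace the two chosen cusps by geodesic boundary components of length $t$. Glue these together to form a punctured torus $F_t$. As $t\to0$, the metrics on the complement of the new geodesic converge smoothly on compact sets to that of $F$. Hence, for small $t$, the remaining cusps have disjoint embedded horoball neighbourhoods in $F_t$ with the same areas as in $F$.

By Theorem 3.1, $F_t$ then has an ideal triangulation with all $\lambda$-lengths in $[1,3]$. The number of punctures is fixed, so there are only finitely many combinatorial types of triangulation. The $\lambda$-lengths determine the surface continuously. So these $F_t$ lie in a compact subset of moduli space. This is impossible, since $F_t$ has a closed geodesic of length $t$. $\square$

## 4. An extension of the 6-theorem

We now return to the 3-manifold $M$ and the horoball neighbourhood $N$ of its cusps. Recall that a subgroup $H$ is *malnormal* if $H\cap\gamma H\gamma^{-1}$ is trivial for every $\gamma\notin H$.

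**Theorem 4.1.** *Let $s_1,\dots,s_n$ be slopes on distinct components of $\partial M$, each of length more than $5.96$. Then $M(s_1,\dots,s_n)$ is irreducible and not Seifert fibred, and the core of each filling solid torus generates an infinite malnormal subgroup of its fundamental group. Hence either $M(s_1,\dots,s_n)$ contains an embedded essential torus, or its interior is hyperbolic.*

We consider compact connected orientable surfaces $F$ with non-empty boundary, equipped with maps $(F,\partial F)\to(M,\partial M)$. Following [8], call $F$ *homotopically $\partial$-incompressible* if it has no essential embedded arc whose image is homotopic in $M$, relative to its endpoints, into $\partial M$. The next lemma is standard (compare [3] and [6, Lemma 2.5]). We give the proof to make clear that $\pi_1$-injectivity is not needed.

**Lemma 4.2.** *Suppose that $F$ is homotopically $\partial$-incompressible, that $\chi(F)<0$, and that no component of $\partial F$ is null-homotopic in $\partial M$. Then the interior of $F$ can be made into a packed surface in which each cusp has area at least the length of the corresponding geodesic on $\partial N$.*

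*Proof.* Choose an ideal triangulation of the interior of $F$. Each edge lifts to a path joining distinct horoballs in $\mathbb H^3$. So we may straighten the edges and triangles, obtaining a pleated surface [13]. The induced hyperbolic metric is complete and has finite area. The lifted map $\phi:\mathbb H^2\to\mathbb H^3$ is 1-Lipschitz and is isometric on each triangle.

Let $\xi$ be an ideal vertex in $\mathbb H^2$, and let $N_\xi$ be the corresponding horoball in $\mathbb H^3$. On the triangles incident to $\xi$, the signed distance to $\partial N_\xi$ pulls back to the signed distance to a horocycle about $\xi$. Let $U_\xi$ be the horoball that this horocycle bounds. One period of the horocycle has the length of a piecewise straight path on $\partial N_\xi$ representing the corresponding boundary curve. This gives the area bound.

Each geodesic ray towards $\xi$ eventually lies in the triangles incident to $\xi$. Since $\phi$ is 1-Lipschitz, it follows that $\phi$ sends the interior of $U_\xi$ into the interior of $N_\xi$.

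Suppose that two of the horoballs $U_\xi$ have overlapping interiors. Shrink them all at the same rate until their interiors first become disjoint. Two of them, centred at $\xi$ and $\eta$ say, are then tangent. The geodesic from $\xi$ to $\eta$ projects to an essential embedded arc in $F$. The point of tangency maps into the interiors of both $N_\xi$ and $N_\eta$, so $N_\xi=N_\eta$. The arc is therefore homotopic into $\partial M$, a contradiction. $\square$

Assume from now on the hypotheses of Theorem 4.1, with $n\ge1$, and write $X=M(s_1,\dots,s_n)$. Call a closed curve on $\partial M$ *inert* if it is null-homotopic in $\partial M$ or represents a multiple of some $s_i$. Otherwise, call it *active*.

**Lemma 4.3.** *Suppose that $F$ is planar, that at most two of its boundary curves are active, and that none is null-homotopic in $\partial M$. Then $F$ is not homotopically $\partial$-incompressible.*

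*Proof.* Since $\partial M$ is $\pi_1$-injective, $F$ is not a disc. If $F$ is an annulus, its spanning arc is homotopic into $\partial M$, because a parabolic isometry has only one fixed point. Otherwise $\chi(F)<0$. If $F$ were homotopically $\partial$-incompressible, Lemma 4.2 would give a packed surface of genus zero with all but at most two cusps of area more than $5.96$. This contradicts Corollary 3.5. $\square$

The first part of the following proposition uses the argument of [8, Lemma 2.4]. The second part extends that argument from discs to annuli.

**Proposition 4.4.** *(i) No active curve is null-homotopic in $X$.*

*(ii) Suppose that an annulus is mapped into $X$ so that both boundary components are active curves on $\partial M$. Then its spanning arc is homotopic in $X$, relative to its endpoints, into $\partial M$.*

*Proof.* Make a disc or annulus in $X$ transverse to the cores of the filling solid tori, remove small discs about the intersection points, and push the remainder into $M$. This gives a planar surface $F$ whose extra boundary curves are inert. Conversely, inert boundary curves can be capped off by discs in $X$.

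In each part, suppose that there is a counterexample, and choose one for which $F$ has as few boundary components as possible. None of them is null-homotopic in $\partial M$, or we could cap it off in $M$. By Lemma 4.3, some essential embedded arc $\alpha$ in $F$ is homotopic into $\partial M$. Cut $F$ along $\alpha$ and attach two copies of the homotopy.

If $\alpha$ joins distinct boundary curves, this merges them into one curve representing their sum in $H_1(\partial M)$. If both ends of $\alpha$ lie on one curve $C$, we obtain two planar surfaces $F_1$ and $F_2$. Their new boundary curves $C_1$ and $C_2$ satisfy $[C_1]+[C_2]=[C]$. In either case, each resulting surface has fewer boundary components than $F$.

(i) Here $F$ has exactly one active boundary curve. Merging preserves this property, so both ends of $\alpha$ lie on one curve $C$. If $C$ is active, then some $C_i$ is active, and $F_i$ is a smaller counterexample. If $C$ is inert, then $C_1$ and $C_2$ are both inert or both active. In the first case, take the surface containing the original active curve. In the second, take the other surface. Either way, we have a smaller counterexample.

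(ii) Here $F$ has exactly two active boundary curves, and a path in $F$ joining them is not homotopic in $X$, relative to its endpoints, into $\partial M$. This condition is independent of the path, since $F$ caps off to an annulus. In particular, $\alpha$ does not join the two active curves. Any other merging gives a smaller counterexample, because the path can be chosen disjoint from $\alpha$. So both ends of $\alpha$ lie on one curve $C$.

Suppose that one of the two surfaces, say $F_2$, contains no active component of $\partial F-C$. Then $C_2$ is inert, by (i). So $F_1$ has exactly two active curves, and it is a smaller counterexample.

Otherwise, $C$ is inert and each $F_i$ contains one of the original active curves. By (i), $C_1$ and $C_2$ are active. In each $F_i$, choose a path from the original active curve to a fixed endpoint of $\alpha$. These two paths concatenate to a path joining the active curves of $F$. So they are not both homotopic into $\partial M$, and one of $F_1$ and $F_2$ is a smaller counterexample. $\square$

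*Proof of Theorem 4.1.* Suppose that $X$ is reducible, and choose an essential sphere meeting the filling solid tori in as few meridian discs as possible. Since $M$ is irreducible, there is at least one such disc. By the usual minimality argument, the part $F$ of the sphere lying in $M$ is incompressible and $\partial$-incompressible. A properly embedded orientable surface with these properties, in a compact orientable 3-manifold with incompressible boundary, is homotopically $\partial$-incompressible [8, Lemma 2.3]. This contradicts Lemma 4.3. So $X$ is irreducible.

Let $H$ be the image in $\pi_1(X)$ of the fundamental group of a filled torus. It is generated by the class $y$ of the core, and it is infinite by Proposition 4.4(i). Suppose that $\gamma$ conjugates a non-trivial element of $H$ into $H$. This conjugacy is realised by an annulus with active boundary curves and with spanning arc representing $\gamma$. By Proposition 4.4(ii), $\gamma\in H$. So $H$ is malnormal.

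Suppose that $X$ is Seifert fibred. As $\pi_1(X)$ is infinite, a regular fibre $z$ generates an infinite cyclic normal subgroup. Then $z$ commutes with $y^2$, so $z\in H$ by malnormality. Every conjugate of $H$ now contains $z$, and hence $\pi_1(X)=H\cong\mathbb Z$. An unfilled boundary torus would be $\pi_1$-injective, by Proposition 4.4(i), so $X$ is closed. But a closed orientable irreducible 3-manifold with infinite fundamental group is aspherical, and so its fundamental group cannot be $\mathbb Z$.

The final statement follows from the geometrisation theorem [11, 14]: a compact orientable irreducible 3-manifold with empty or toral boundary, which is not Seifert fibred and contains no embedded essential torus, has hyperbolic interior. $\square$

**Corollary 4.5.** *The meridian of a hyperbolic knot in $S^3$ has length at most $5.96$ on the maximal cusp.*

*Proof.* Filling along the meridian gives a simply connected manifold. $\square$

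## 5. Long reducing slopes

**Theorem 5.1.** *There is a packed surface of genus zero in which every cusp has area at least $5.8$. Consequently, the irreducibility in Theorem 4.1 fails if $5.96$ is replaced by any number less than $5.8$.*

As in [7], we use a subdivided icosahedron and triangles with $\lambda$-lengths $1,1,a$. Consider the concentric rings of edges about a vertex of degree five. If all ring edges have $\lambda$-length $a$, then the central vertex has area $5a$ and the other vertices have area $2a+4/a$. These are equal when $a=2/\sqrt3$, and their common value is Hoffman and Purcell's constant $10/\sqrt3$. The new observation is that, since $1/a$ is convex, area can be gained by making the lengths uneven around each ring.

*Proof.* Subdivide each face of an icosahedron into $20^2$ triangles in the standard way. About each of the twelve original vertices, let *ring $k$* be the cycle of vertices at distance $k$, for $1\le k\le9$. These rings are all disjoint. Ring $k$ is a pentagon with $k$ edges along each side. On every side, give these edges the $\lambda$-lengths $a_{k,1},\dots,a_{k,k}$, in anticlockwise order, as follows.

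| $k$ | $a_{k,1},\dots,a_{k,k}$ |
|---|---|
| 1 | 1.16 |
| 2 | 1.352, 1 |
| 3 | 1.321, 1.161, 1 |
| 4 | 1.26, 1.212, 1.078, 1.026 |
| 5 | 1, 1.242, 1.134, 1, 1.264 |
| 6 | 1.218, 1, 1.215, 1, 1.192, 1 |
| 7 | 1, 1.16, 1, 1.02, 1.125, 1, 1.16 |
| 8 | 1.08, 1, 1.08, 1, 1.08, 1, 1.08, 1 |

Give all other edges, including those of ring 9, $\lambda$-length 1. By [10], these data determine a complete hyperbolic punctured sphere with a horoball at each cusp.

Each triangle has $\lambda$-lengths $1,1,a$ with $1\le a<2$, and so has corners of sizes $a,1/a,1/a$. As the sizes are less than 2, the horoball at a corner does not reach the opposite side. So each horoball lies in the union of the triangles incident to its centre. As the $\lambda$-lengths are at least 1, the three horoballs of a triangle have disjoint interiors. We therefore have a packed surface.

Each original vertex has area $5a_{1,1}=5.8$. A corner of the pentagon forming ring $k$ has area
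$$A_{k,0}=\frac2{a_{k,1}}+\frac2{a_{k,k}}+a_{k+1,1}+a_{k+1,k+1}.$$
For $1\le j<k$, the vertex between the $j$th and $(j+1)$st edges of a side has area
$$A_{k,j}=\frac2{a_{k,j}}+\frac2{a_{k,j+1}}+a_{k-1,j}+a_{k+1,j+1}.$$
Rounded down to four decimal places, these areas are as follows.

| $k$ | $A_{k,0},\dots,A_{k,k-1}$ |
|---|---|
| 1 | 5.8002 |
| 2 | 5.8002, 5.8002 |
| 3 | 5.8000, 5.8006, 5.8006 |
| 4 | 5.8006, 5.8004, 5.8004, 5.8046 |
| 5 | 5.8002, 5.8703, 5.8009, 5.8416, 5.8002 |
| 6 | 5.8020, 5.8020, 5.8880, 5.8000, 5.8028, 5.9418 |
| 7 | 5.8041, 5.9421, 5.8041, 6.1757, 5.8185, 5.9697, 5.8041 |

Each vertex of ring 8 has area at least $4+2/1.08>5.85$. Every remaining vertex has six corners, each of size at least 1. This proves the first statement.

For the second, we use the realisation theorem of Hoffman and Purcell [7, Section 2]. Given a hyperbolic punctured sphere with an embedded cusp neighbourhood, and given $\eta>0$, it provides a finite volume hyperbolic 3-manifold, a cusp neighbourhood, and slopes on distinct cusps with two properties. The slope lengths are within $\eta$ of the given cusp areas, and filling along these slopes gives a reducible manifold. Applying this to the surface above, after shrinking its horoballs very slightly, gives reducible fillings in which every slope is longer than any prescribed number below $5.8$. $\square$
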